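\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Three Ends and the Splittings of an Arbitrary Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lassonde showed that the Scott--Swarup theory of intersections of splittings survives without finite generation, provided the splittings satisfy a sandwiching condition. I give short proofs of the main theorems of that work: very good position, compatibility of splittings with intersection number zero, and existence and uniqueness of algebraic regular neighborhoods. The central step is a choice of base vertices. Sandwiching produces three ends in each Bass--Serre tree, and the center of those ends is the vertex required. No ultrafilters or cube complexes are needed.
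\end{abstract}

\tableofcontents

\section{History}

Two curves on a surface can be moved so that they meet only where they must. This paper is about the corresponding statement for splittings of a group.

\subsection{Intersection Numbers and Cubings}

Scott~\cite{Scott} introduced intersection numbers for splittings of finitely generated groups. For finitely generated edge groups, Scott and Swarup proved that intersection number zero implies compatibility~\cite{SS00}, and went on to define algebraic regular neighborhoods~\cite{SS03}. Niblo, Sageev, Scott and Swarup~\cite{NSSS} used a version of Sageev's cubing~\cite{Sageev} to put almost invariant sets in very good position. Lassonde~\cite{L} removed all finite generation assumptions in the case of splittings, using the sandwiching condition of~\cite{SSerr}. A recent account by Scott and Swarup~\cite{SS25}, which assumes relative finite generation, also makes use of cubings.

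\subsection{Cores}

Guirardel~\cite{G} studied two actions of a finitely generated group on trees through a core in the product of the trees. One way he finds a point of the core is to take three elements that are hyperbolic in both trees, and to pass to the center of their attracting ends. The idea of using the center of three ends is his, and this is the closest precedent for my proof. What I add is that sandwiching itself supplies the ends, in any finite number of trees at once, with no search for hyperbolic elements and no case division by fixed ends.

\section{What's Proved in this Paper}

Throughout, $G$ is an arbitrary group and families of splittings are nonempty. The terms below are defined in Section~\ref{prelim}. The following are Theorems 8.10, 7.5, 9.1 and 10.1 of~\cite{L}, under the same hypotheses.

\begin{thm}[Very good position]\label{VGP}
Let $T_1,\dots,T_n$ be pairwise non-isomorphic splittings of $G$ satisfying sandwiching. There are base vertices $w_j\in T_j$ for which any two standard sets either cross or are nested. More precisely, every small corner is empty, unless both of its half-trees belong to the same $T_j$ and this tree is a line.
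\end{thm}

\begin{thm}[Compatibility]\label{COMP}
If splittings $T_1,\dots,T_n$ of $G$ satisfy sandwiching and have pairwise intersection number zero, then they are compatible.
\end{thm}

\begin{thm}[Existence]\label{EX}
A finite family of pairwise non-isomorphic splittings of $G$ satisfying sandwiching has an algebraic regular neighborhood.
\end{thm}

\begin{thm}[Uniqueness]\label{UN}
For any family of pairwise non-isomorphic splittings of $G$ satisfying sandwiching, any two algebraic regular neighborhoods are equivariantly isomorphic, preserving colors.
\end{thm}

Moving a base vertex replaces each standard set by an almost equal one (Lemma~\ref{basic}). So Theorem~\ref{VGP} gives almost equal representatives for which almost inclusion is inclusion. This is very good position as defined in \cite[Section 3.10]{L}. The exception for lines cannot be avoided by any choice of representatives: if $X\subset\mathbb Z$ is almost equal to $\mathbb N$, then $X\setminus(X+1)$ is finite and nonempty.

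The proof in~\cite{L} first shows that almost inclusion is a partial order with finite intervals. It then builds an ultrafilter one splitting at a time, proves the descending chain condition, and embeds one cubing in another. I reverse the order of the argument.
\begin{itemize}
\item Very good position is proved first, by the one-paragraph argument of Proposition~\ref{three}.
\item The partial order and its finite intervals are then read off from actual inclusions of sets, and compatibility follows.
\item The regular neighborhood is the block tree of a graph built from the cross-connected components.
\end{itemize}
The only outside results used are Dunwoody's theorem and the block tree of a connected graph, both stated below. Nothing is quoted from~\cite{L} except definitions. I do not revisit its examples, its criteria for sandwiching, its uniqueness of compatibility trees, or its extension to sets that do not come from splittings.

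\section{Preliminaries and Main Ideas}\label{prelim}

\subsection{Splittings and Standard Sets}

A {\bf $G$-tree} is a simplicial tree on which $G$ acts without inversions. It is {\bf minimal} if it has no proper invariant subtree. A {\bf splitting} is a $G$-tree with one orbit of edges and no fixed vertex. Deleting an open edge leaves two {\bf half-trees} $a$ and $a^*$, the {\bf sides} of the edge. I write $G_a$ for the stabilizer of that edge. A tree is determined by its half-trees, with the inclusion order and the involution $*$. The {\bf branches} at a vertex $P$ are the sides not containing $P$ of the edges at $P$.

Given a base vertex $v$, the {\bf standard set} of a half-tree $a$ is
\[
X_a=\{g\in G : gv\in a\}.
\]
Thus $X_{ga}=gX_a$ and $X_{a^*}=G\setminus X_a$. When edges are collapsed and base vertices correspond, a half-tree and its preimage have the same standard set. Collapsing all but one edge orbit of a minimal $G$-tree gives a splitting, called an {\bf edge splitting}. In this way I regard the half-trees of a minimal $G$-tree as half-trees of splittings.

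A subset $F\subset G$ is {\bf $H$-finite} if it lies in finitely many cosets $Hg$. Note that $F$ is $G_a$-finite exactly when $\{g^{-1}a:g\in F\}$ is finite.

\begin{lem}\label{basic}
Let $a,b$ be half-trees of a splitting $T$ with base vertex $v$.
\begin{enumerate}
\item Moving $v$ changes $X_a$ by a $G_a$-finite set.
\item The set $X_av$ is unbounded. If $F$ is $G_b$-finite, then $X_a\not\subset F$, and $a$ contains a half-tree whose standard set is disjoint from $F$.
\item If $X_a\subsetneq X_b$, then $a\subsetneq b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a$ contains exactly one of $gv,gw$, then $g^{-1}a$ is one of the finitely many half-trees separating $v$ and $w$.

(2) The convex hull of $Gv$ is invariant and contains an edge, so it is $T$. Hence every half-tree meets $Gv$. Also $T$ has no leaf, since otherwise every edge would end in a leaf and $G$ would fix a vertex. So $a$ contains a ray, and edges far along this ray cut off half-trees inside $a$ that miss any given bounded set. Finally, $Fv$ is bounded because $G_b$ fixes a vertex.

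(3) One of the four intersections of $a$ or $a^*$ with $b$ or $b^*$ is empty. The sets $X_a$, $X_b\setminus X_a$ and $X_{b^*}$ are nonempty, so it must be $a\cap b^*$.
\end{proof}

\subsection{Crossing}

Let $a$ and $b$ be half-trees of splittings. The {\bf corner} $(a,b)$ is the set $X_a\cap X_b$. It is {\bf small} if it is $G_a$-finite, and {\bf large} otherwise. Lemma~\ref{sym} will show that this is symmetric in $a$ and $b$. By Lemma~\ref{basic}(1), it is therefore independent of both base vertices. Write
\[
a\preceq b \iff \text{the corner } (a,b^*) \text{ is small}.
\]
Two edges (or their standard sets) {\bf cross} if all four corners formed by their sides are large. They are {\bf nested} if one corner is empty. Two splittings have {\bf intersection number zero} if no edge of one crosses an edge of the other.

\subsection{Sandwiching}

\begin{defn}
A splitting $T$ is {\bf sandwiched by} $T'$ if either every edge of $T$ crosses every edge of $T'$, or for each half-tree $a$ of $T$ there is a half-tree $b$ of $T'$ with $b\preceq a$. A family {\bf satisfies sandwiching} if each member is sandwiched by each other member.
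\end{defn}

If $b\preceq a$, then after shrinking $b$ we have $X_b\subsetneq X_a$. To see this, apply Lemma~\ref{basic}(2) to $(X_b\setminus X_a)\cup\{x\}$, where $x\in X_a$. Doing so for both $a$ and $a^*$ shows that the definition agrees with the one in~\cite{L}.

Fix any base vertices. Write $T\sim T'$ if every standard set of either tree properly contains a standard set of the other. This is an equivalence relation. In a family satisfying sandwiching, any two edges of inequivalent trees cross.

\subsection{Compatibility and Dunwoody's Theorem}

Splittings $T_1,\dots,T_n$ are {\bf compatible} if some $G$-tree has edge orbits $E_1,\dots,E_n$ such that collapsing the edges outside $E_j$ gives $T_j$.

\begin{thm}[Dunwoody~\cite{D}]\label{dun}
Let $\Sigma$ be a partially ordered set with an order-reversing, fixed-point-free involution $*$. Suppose that intervals are finite, that for all $a,b$ one of $a,a^*$ is at most one of $b,b^*$, and that $a\le b$ and $a\le b^*$ never both hold. Then $(\Sigma,\le,*)$ is isomorphic to the set of half-trees of a tree.
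\end{thm}

\subsection{Algebraic Regular Neighborhoods}

A vertex orbit $GP$ of a $G$-tree $T$ {\bf encloses} a splitting $S$ if there is a $G$-tree $\hat T$ with a distinguished edge orbit as follows. Collapsing the distinguished edges gives $T$ and sends them to $GP$. Collapsing the other edges gives $S$.

A vertex is {\bf isolated} if it has exactly two branches and its stabilizer preserves each. A member of a family of splittings is {\bf isolated} if it has intersection number zero with all the others.

\begin{defn}[\cite{SS03,L}]\label{ARN}
An {\bf algebraic regular neighborhood} of $\{T_j\}$ is a bipartite $G$-tree $T$, with colors $V_0$ and $V_1$, such that:
\begin{enumerate}
\item Every $T_j$ is enclosed by a $V_0$-orbit, and every $V_0$-orbit encloses some $T_j$.
\item If a splitting is sandwiched by every $T_j$ and has intersection number zero with every $T_j$, then a $V_1$-orbit encloses it.
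\item $T$ is minimal.
\item There is a bijection from the isolated $T_j$ to the orbits of isolated $V_0$-vertices, taking each splitting to an orbit that encloses it.
\item Every other $V_0$-orbit encloses a non-isolated $T_j$.
\end{enumerate}
\end{defn}

\section{Symmetry of Crossing}

The following is a variant of the argument in \cite[Section 4]{L}.

\begin{lem}\label{sym}
If $X_a\cap X_b$ is $G_a$-finite, then every $G_a$-finite subset of $X_b$ is $G_b$-finite. Consequently, smallness is symmetric and $\preceq$ is transitive.
\end{lem}

\begin{proof}
Let $H=G_a$, and let $u$ be the base vertex of the tree containing $b$. Since $X_a$ is a union of infinitely many $H$-cosets, some coset $Hx$ misses $X_b$. Fix $y\in G$. If $h\in H$ and $hy\in X_b$, then $h^{-1}b$ contains $yu$ but not $xu$. Only finitely many half-trees do so. Hence $Hy\cap X_b$ is $G_b$-finite, which proves the first claim and the symmetry.

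If $a\preceq b\preceq c$, then $X_a\setminus X_c\subset(X_a\setminus X_b)\cup(X_b\setminus X_c)$ is $G_b$-finite. The first claim, applied to the corner $(b^*,a)$, shows that it is $G_a$-finite.
\end{proof}

\section{Very Good Position}

Here is the heart of the paper. It rests on the fact that two majorities among three objects must overlap.

\begin{prop}\label{three}
Suppose $T_1\sim\dots\sim T_n$ and $T_1$ is not a line. Then there are base vertices $w_j\in T_j$ for which every small corner is empty.
\end{prop}

\begin{proof}
Let $X_a$ denote the standard sets for the original base vertices. Three branches at a vertex of $T_1$ give disjoint standard sets $A^1_1,A^2_1,A^3_1$. Using $\sim$, extend each to a chain
\[
A^r_1\supsetneq A^r_2\supsetneq A^r_3\supsetneq\cdots\qquad(r=1,2,3)
\]
that cycles through the trees, so that $A^r_k$ is a standard set of $T_j$ when $k\equiv j \pmod n$. By Lemma~\ref{basic}(3), the half-trees of $T_j$ in the $r$th chain strictly decrease, so they converge to an end $\xi^r_j$. For a half-tree $c$ of $T_j$,
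\begin{equation}\label{tail}
\xi^r_j\in c\quad\Longrightarrow\quad A^r_k\subset X_c\ \text{ for all large } k.
\end{equation}
The three chains are disjoint, so \eqref{tail} shows that $\xi^1_j,\xi^2_j,\xi^3_j$ are distinct. Let $w_j$ be the center of the tripod they span. A half-tree containing $w_j$ contains at least two of these ends. Now let $a\subset T_i$ and $b\subset T_j$ have a nonempty corner for the new base vertices. After translating both, we have $w_i\in a$ and $w_j\in b$. So for some $r$, both $\xi^r_i\in a$ and $\xi^r_j\in b$. By \eqref{tail}, $X_a\cap X_b$ contains $A^r_k$ for some $k\equiv i\pmod n$. By Lemma~\ref{basic}(2), the corner is large.
\end{proof}

It remains to deal with lines.

\begin{lem}\label{lines}
If $T\sim T'$ and both are lines, then they are isomorphic splittings.
\end{lem}

\begin{proof}
The edge groups $H$ and $K$ are the kernels of the two actions. Some standard set of $T'$ contains a standard set of $T$, hence a coset $Hx$. So an $H$-orbit in $T'$ lies in a half-line, and $H$ contains no nontrivial translation of $T'$. It contains no reflection either: $H$ is normal, and the commutator of a reflection with a nontrivial translation is a nontrivial translation. Thus $H\subset K$, and by symmetry $H=K$.

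Now $G/H$ acts faithfully and edge-transitively on both lines. Either it is infinite cyclic and both lines are its Cayley graph, or it is infinite dihedral. In the second case, the vertices of each line correspond equivariantly to the involutions of $G/H$, and two are adjacent exactly when they generate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{VGP}]
There are no small corners between inequivalent trees, so we may treat each $\sim$-class separately. If the class contains a tree that is not a line, apply Proposition~\ref{three}. Otherwise, by Lemma~\ref{lines}, it consists of a single line. Any base vertex will then do, since standard sets from one tree are nested.
\end{proof}

\section{Almost Inclusion and Compatibility}

\begin{lem}[Compare \cite{SS00}, Lemma 2.3]\label{determine}
Splittings that have a standard set in common are isomorphic.
\end{lem}

\begin{proof}
Let $X=X_a$ come from $(T,v)$. Only finitely many half-trees have standard set $X$, since they all separate $xv$ from $yv$ for fixed $x\in X$ and $y\notin X$. If $gX=X$, then one of $a,ga$ contains the other. The containment cannot be proper, or the $g^ka$ would be infinitely many such half-trees. So $X$ has stabilizer $G_a$, and its translates correspond bijectively to the edges of $T$.

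Hence $d(gv,hv)$ is the number of translates of $X$ containing exactly one of $g,h$. These distances depend only on $X$. They determine the $G$-tree $T$, because $T$ is the convex hull of $Gv$.
\end{proof}

Let $T_1,\dots,T_n$ be as in Theorem~\ref{VGP}, and let $\Sigma$ be the disjoint union of their sets of half-trees. Write $a<b$ if $a\subsetneq b$ in the same tree, or if $a\preceq b$ and the trees are different. This relation is $G$-invariant, is reversed by $*$, and does not depend on base vertices.

\begin{prop}\label{order}
The relation $<$ is a strict partial order with finite intervals. If distinct edges $e,f$ do not cross, then exactly one pair consisting of a side $a$ of $e$ and a side $b$ of $f$ satisfies $b<a$. If they cross, no pair does.
\end{prop}

\begin{proof}
Use the base vertices of Theorem~\ref{VGP}. Then $a<b$ implies $X_a\subset X_b$, and $X_a\subsetneq X_b$ implies $a<b$. By Lemma~\ref{determine}, $X_a=X_b$ can happen only within one tree, where $<$ is inclusion of half-trees. So $<$ is a strict partial order.

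Fix $x\in X_a$ and $y\notin X_b$. If $a<c<b$ and $c\subset T_j$, then $c$ separates $xw_j$ from $yw_j$. So intervals are finite.

The remaining claims are clear within one tree. For different trees, the pairs with $b<a$ correspond to the small corners, which are the empty ones. Two empty corners would give either an empty standard set or a standard set common to both trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{COMP}]
Suppose first that the splittings are pairwise non-isomorphic. No edges cross, so Proposition~\ref{order} gives the hypotheses of Theorem~\ref{dun}; the last one holds because standard sets are nonempty. The group $G$ acts on the resulting tree without inversions, with one edge orbit for each $j$. Collapsing the other orbits leaves a tree with the same ordered set of half-trees as $T_j$, and this tree is therefore $T_j$.

In general, keep one splitting from each isomorphism class. If the class had $m$ members, subdivide each corresponding edge into $m$ edges.
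\end{proof}

\begin{rem}
The half-trees containing the vertices $w_j$ form an ultrafilter on $(\Sigma,<)$ with no infinite descending chain. This is the kind of object built by induction in \cite[Theorem 8.9]{L}.
\end{rem}

\section{Existence of Algebraic Regular Neighborhoods}

\subsection{Building the Tree}

As in~\cite{SS03}, the $V_0$-vertices will be cross-connected components. The next lemma is a form of the passage from a discrete pretree to a tree~\cite{B}. Its first hypothesis is a projection axiom of~\cite{BBF} with constant zero.

Recall that a {\bf block} of a connected graph is a maximal connected subgraph having an edge and no cut vertex. Joining each vertex to the blocks that contain it gives a tree, the {\bf block tree}. A vertex separates two others in the block tree exactly when it does so in the graph.

\begin{lem}\label{block}
Let $V$ be a nonempty set. For each $P\in V$, let $\equiv_P$ be an equivalence relation on $V\setminus\{P\}$, and say that $P$ {\bf separates} $Q$ from $R$ if $Q,R\neq P$ and $Q\not\equiv_PR$. Assume that:
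\begin{enumerate}
\item[(a)] if $P$ separates $Q$ from $R$, then $Q$ does not separate $P$ from $R$;
\item[(b)] only finitely many elements separate any two given elements.
\end{enumerate}
Then there is a bipartite tree with $V_0=V$ and no $V_1$-leaves, in which $Q\equiv_PR$ means that $Q$ and $R$ lie in one branch at $P$. It is unique up to a unique isomorphism fixing $V$.
\end{lem}

\begin{proof}
Form a graph on $V$ by joining distinct elements that nothing separates. Suppose $P$ separates $Q$ from $R$, and $N$ separates $Q$ from $P$. By (a), $N\equiv_PQ$, so $P$ separates $N$ from $R$. By (a) again, $R\equiv_NP$, so $N$ separates $Q$ from $R$. Thus the separators of $Q,P$ form a proper subset of the separators of $Q,R$. The same holds for $P,R$.

By induction on the number of separators, any $Q,R$ are joined by a path whose interior vertices all separate them. So the graph is connected, and if $Q\equiv_PR$ there is a path from $Q$ to $R$ avoiding $P$. Conversely, a path avoiding $P$ stays in one $\equiv_P$-class. The block tree is therefore as required.

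In any such tree, the $V_1$-vertices correspond, through their neighbors, to the maximal sets of two or more pairwise unseparated elements of $V$. This gives uniqueness.
\end{proof}

Let $T_1,\dots,T_n$ be as in Theorem~\ref{EX}. Let $V$ be the set of {\bf cross-connected components}, that is, the classes of the equivalence relation on their edges generated by crossing. For distinct non-crossing edges $e,f$, Proposition~\ref{order} gives unique sides $e(f)$ of $e$ and $f(e)$ of $f$ with
\[
f(e)^*<e(f).
\]
Think of $e(f)$ as the side of $e$ facing $f$.

Suppose $e$ lies outside a component $Q$. If $f,f'\in Q$ and $e(f)\ne e(f')$, then $f(e)^*<e(f)=e(f')^*<f'(e)$, so $f$ and $f'$ do not cross. Hence $e(f)$ is the same for all $f\in Q$; call it $e(Q)$. Define $Q\equiv_PR$ to mean that $e(Q)=e(R)$ for all $e\in P$.

Suppose $P$ separates $Q$ from $R$, and take $e\in P$ with $e(Q)\neq e(R)$. For all $f\in Q$ and $f'\in R$,
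\[
f'(P)^*<e(R)=e(Q)^*<f(P).
\]
Thus $f(R)=f(P)$ for all $f\in Q$, which is (a). With $f$ and $f'$ fixed, the same inequalities and finiteness of intervals give (b). Let $T$ be the tree from Lemma~\ref{block}. By its uniqueness, $G$ acts on $T$ preserving colors.

\subsection{Two Lemmas}

\begin{lem}\label{iso}
Suppose the orbit of an isolated $V_0$-vertex $P$ of a bipartite $G$-tree encloses a splitting $S$. Then the preimage of $P$ in the refinement is a single edge $e$, with one branch attached at each end. In particular, take any $V_1$-vertex as base vertex. Then, for a suitable base vertex of $S$, the branches at $P$ have the same standard sets as the sides of $e$.
\end{lem}

\begin{proof}
The stabilizer of $P$ is transitive on the edges of the preimage, and fixes the two vertices where the branches are attached. If these coincided, the undistinguished edges would form an invariant subtree, which would collapse to a fixed vertex of $S$. So the stabilizer fixes an edge of the preimage, and this must be its only edge. For the last claim, lift the base vertex to the refinement and project it to $S$.
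\end{proof}

\begin{lem}\label{mutual}
If splittings $S,S'$ have intersection number zero and $S$ is sandwiched by $S'$, then $S'$ is sandwiched by $S$.
\end{lem}

\begin{proof}
Fix a half-tree $c$ of $S$, and half-trees $b_1,b_2$ of $S'$ with $b_1\preceq c$ and $b_2\preceq c^*$. Let $a$ be a half-tree of $S'$. By Lemma~\ref{basic}(2), it contains arbitrarily large balls centered in one vertex orbit. After translating $a$, we may assume it contains the edges of $b_1$ and $b_2$. Then it contains a side of each.

It suffices to show that $c\preceq a$ or $c^*\preceq a$. This is immediate if $a$ contains $b_1^*$ or $b_2^*$. Otherwise $a$ contains $b_1$ and $b_2$, so the corners $(a,c)$ and $(a,c^*)$ are large. As no edges cross, $(a^*,c)$ or $(a^*,c^*)$ is small.
\end{proof}

\subsection{The Five Conditions}

We now prove Theorem~\ref{EX} by checking Definition~\ref{ARN} for $T$.

\begin{proof}[First condition]
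Fix $j$. The components containing edges of $T_j$ form one orbit. Let $P$ be one of them. Its $T_j$-edges form a subtree $Y_P$ of $T_j$, because any other edge $e$ of $T_j$ has all of them on the side $e(P)$.

Let $Q\neq P$ and $f\in Q$. Since $f$ does not cross the edges of $Y_P$, there is a half-tree $a$ of $T_j$ with $a<f(P)^*$. (This is sandwiching, or is trivial if $f$ is an edge of $T_j$.) Then $a\subset e(Q)$ for all edges $e$ of $Y_P$. Projecting $a$ to $Y_P$ gives the unique vertex of $Y_P$ that lies in every such $e(Q)$. This vertex depends only on the branch at $P$ containing $Q$.

Replace each such $P$ by $Y_P$, attaching each branch at the vertex just found. In the resulting $G$-tree, each $T_j$-edge $f$ lies on the side $e(f)$ of each other $T_j$-edge $e$. So collapsing the old edges gives $T_j$. Thus $GP$ encloses $T_j$ whenever $P$ contains an edge of $T_j$.
\end{proof}

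\begin{proof}[Third condition]
An invariant subtree missing a $V_0$-vertex $P$ misses $GP$. It lifts to the refinement above and collapses to a fixed vertex of $T_j$, which is impossible. So it contains all $V_0$-vertices. As there are no $V_1$-leaves, it is $T$.
\end{proof}

\begin{proof}[Fourth and fifth conditions]
If $T_j$ is isolated, each of its edges $e$ is a component. The vertex $\{e\}$ has two branches, one for each side of $e$, and they are not exchanged. So it is isolated.

Conversely, let $P$ be an isolated $V_0$-vertex. By Lemma~\ref{iso}, any two edges in $P$ have the same pair of standard sets for suitable base vertices, so they do not cross. Hence $P$ is a single edge, and its splitting is isolated. Both conditions follow.
\end{proof}

\begin{proof}[Second condition]
Let $S$ be a splitting as in the condition. Suppose $S\cong T_j$. Then $T_j$ is isolated, and by Lemmas~\ref{iso} and~\ref{determine} some edge orbit of $T$ has edge splitting $S$. Subdivide these edges, and distinguish the halves that meet $V_1$-vertices.

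Otherwise, as in~\cite{L}, add $S$ to the family. By Lemma~\ref{mutual}, sandwiching still holds. The order on the old half-trees is unchanged, and the new components are the single edges of $S$. In the tree of the enlarged family, erase these new isolated vertices, so that each becomes a distinguished edge between two $V_1$-vertices. Collapsing the other edges gives $S$. Collapsing the distinguished edges sends them to $V_1$-vertices of a bipartite tree with $V_0=V$ and the original separation relation. This tree is minimal, being a collapse of a minimal tree, so it has no leaves. By Lemma~\ref{block}, it is $T$.
\end{proof}

\section{Uniqueness of Algebraic Regular Neighborhoods}

As in~\cite{SS03,L}, we insert edges of one neighborhood into the other. It will be enough to insert one orbit at a time, and to use Proposition~\ref{order} for two splittings at a time. So the family $\{T_j\}$ may be infinite.

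Call an edge of $T_j$ isolated if $T_j$ is. Say that an edge $e$ {\bf cuts} a half-tree $c$ if neither side $a$ of $e$ satisfies $c\preceq a$. If $e$ cuts $c$ and $c\preceq c'$, then $e$ cuts $c'$.

Let $T$ be an algebraic regular neighborhood. For each $j$, choose a refinement enclosing $T_j$ in a $V_0$-orbit, using the fourth condition when $T_j$ is isolated. This assigns to each edge $e$ of each $T_j$ a $V_0$-vertex $\phi(e)$, equivariantly.

\begin{lem}\label{locate}
Let $c$ be a half-tree of $T$.
\begin{enumerate}
\item If $\phi(e)\notin c$, then $e$ does not cut $c$.
\item If $\phi(e)\in c$ and $e$ is not isolated, then $e$ cuts $c$.
\item If $f$ is isolated, $e\ne f$, and $c$ is a branch at $\phi(e)$, then $\phi(f)\in c$ exactly when the corner $(c,f(e)^*)$ is large.
\item The map $\phi$ is onto $V_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the refinement, $c$ lies in one side of $e$.

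(2) Otherwise $e$ cuts neither $c$ nor $c^*$. Let $f$ cross $e$. By (1), $f$ fails to cut some $d\in\{c,c^*\}$. Then $a^*\preceq d\preceq b$ for a side $a$ of $e$ and a side $b$ of $f$, contradicting crossing.

(3) By Lemma~\ref{iso}, the branches $d,d'$ at $\phi(f)$ correspond to $f(e),f(e)^*$. We have $\phi(e)\in d$. If $e$ and $f$ belong to the same splitting, this is visible in the refinement. If not, $e$ cuts $f(e)$ by Proposition~\ref{order}, and (1) applies. So one branch at $\phi(e)$ contains $\phi(f)$ and $d'$, and the other branches are disjoint from $d'$.

(4) By (1) and (2), for non-isolated $e$ the vertex $\phi(e)$ does not depend on the chosen refinement. Now apply the fourth and fifth conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{UN}]
Let $T'$ be a second neighborhood, with map $\phi'$. I claim that for every branch $c$ at $\phi(e)$ there is a branch $c'$ at $\phi'(e)$ with $c\preceq c'$. For isolated $e$, this follows from Lemma~\ref{iso}.

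Suppose $e$ is not isolated, and let $S$ be the edge splitting of $T$ to which $c$ belongs. By Lemma~\ref{locate}(1), $S$ has intersection number zero with each $T_j$. By minimality, each half-tree of $T$ contains the image of an edge of $T_j$, and so in the refinement it contains a side of that edge. Hence $S$ is sandwiched by $T_j$.

By the second condition, $S$ can be inserted into $T'$ at $V_1$-vertices. In that refinement, one of $c,c^*$ misses the vertex $\phi'(e)$, and so lies in a branch $c'$ at $\phi'(e)$. Thus $c\preceq c'$ or $c^*\preceq c'$. Since $e$ cuts $c^*$ but not $c'$, we have $c\preceq c'$, proving the claim.

Now $\phi(f)\in c$ implies $\phi'(f)\in c'$. Use parts (1) and (2) of Lemma~\ref{locate} if $f$ is not isolated, and part (3) if it is. So edges with distinct images under $\phi$ have distinct images under $\phi'$. Also, edges sent into one branch at $\phi(e)$ are sent into one branch at $\phi'(e)$. The same holds with $T$ and $T'$ exchanged.

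Therefore $\phi(e)\mapsto\phi'(e)$ is a well-defined equivariant bijection of $V_0$-vertices that preserves separation. Minimal bipartite $G$-trees have no leaves, so Lemma~\ref{block} extends it to a unique, hence equivariant, color-preserving isomorphism $T\to T'$.
\end{proof}

\end{document}
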